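\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\uR}{\underline{\R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}
\title{An elementary proof that real Lagrangians are cobordant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kim's theorem that all real Lagrangians in a closed symplectic manifold lie in one cobordism class. Thom's computation of the cobordism ring, on which the original proof rests, is replaced by an induction on zero sets of sections. Only transversality and tubular neighborhoods are needed.
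\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold. An involution $R$ of $M$ is \emph{antisymplectic} if $R^*\omega=-\omega$, and a \emph{real Lagrangian} is a Lagrangian submanifold which is the fixed point set of such an involution. Different involutions can have quite different fixed point sets: both a sphere and a torus occur in $S^2\times S^2$. Kim \cite{Kim} discovered that the unoriented cobordism class is nevertheless always the same.

\begin{maintheorem}[Kim]
If $L_0$ and $L_1$ are real Lagrangians in a closed symplectic manifold $(M,\omega)$, then $L_0\sqcup L_1$ is the boundary of a compact smooth manifold.
\end{maintheorem}

The proof in \cite{Kim} has two parts. First, a real Lagrangian $L$ satisfies $[M]=[L]^2$ in the cobordism ring $\N$, by the argument that Conner--Floyd \cite[(24.2), (24.4)]{CF} used for antiholomorphic involutions. This takes a few lines, and we retain it. Second, one extracts a square root, using that for a closed manifold $X$,
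\begin{equation}\label{eq:root}
[X]^2=0\quad\Longrightarrow\quad [X]=0.
\end{equation}
All the depth lies in \eqref{eq:root}. Kim obtains it from Thom's theorem \cite{Thom} that $\N$ is a polynomial algebra over $\Z_2$, whose proof uses the Pontryagin--Thom construction, the Steenrod algebra and the cohomology of Eilenberg--MacLane spaces. Quillen's proof \cite{Quillen} of that theorem uses operations in cobordism and formal group laws. One can also deduce \eqref{eq:root} by computing the Stiefel--Whitney numbers of a square and invoking Thom's theorem that these numbers detect cobordism classes. The most elementary route known to us is then the geometric proof of the latter theorem by Buoncristiano--Hacon \cite{BH}, see also \cite[Chapter 16]{Ben}, which analyzes the Gauss map into a Grassmannian.

Each of these routes classifies manifolds up to cobordism on the way to \eqref{eq:root}. The purpose of this paper is to show that no classification is needed. We equip manifolds with vector bundles and observe that \emph{the zero set of the square of a section is the square of its zero set}. The condition of having square zero therefore descends to lower dimensions, and \eqref{eq:root} follows by induction. The resulting proof of the main theorem uses no homotopy theory, homology, characteristic classes or classifying spaces, and it quotes no result of cobordism theory.

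The constructions that we use are classical. Passing to a zero set is the \emph{Smith homomorphism}, introduced for line bundles in \cite[(26.1)]{CF}. Lemma~\ref{lem:smith} is a case of the associated exact sequence, for which see \cite[Appendix~A]{Smith}. Lemma~\ref{lem:inv} is the Conner--Floyd formula with a line bundle carried along. Step~2 of our induction follows the idea of Buoncristiano--Hacon that the interchange involution on $X\times X$ forces a positive-dimensional $X$ to bound once its tangent bundle is cobordant to a trivial bundle. What we believe to be new is Step~1, which obtains this hypothesis directly from $[X]^2=0$ by the multiplicativity of the Smith homomorphism.

\subsubsection*{Organization of the paper}
Section~\ref{sec:tools} fixes notation and proves the two lemmas. Section~\ref{sec:proof} contains the induction and the proof of the main theorem.

\section{Topology of zero sets and fixed point sets}\label{sec:tools}

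Manifolds are smooth, unoriented and of pure dimension; they may be disconnected or empty. Vector bundles are real. We write $\uR$ for a trivial line bundle, and $D(\xi)$, $S(\xi)$, $\PP(\xi)$ for the disc, sphere and projective bundles of $\xi$. The tautological line bundle over a projective bundle or projective space is denoted by $\lambda$.

\subsection{The cobordism ring of vector bundles}

Consider pairs $(X,\xi)$ consisting of a closed $d$-manifold and a vector bundle of rank $r$ over it. We write $(X,\xi)=\p(W,\eta)$, and say that the pair \emph{bounds}, if $\eta$ is a vector bundle over a compact manifold $W$ with $\p W=X$ and $\eta|_X\cong\xi$. Two pairs are \emph{cobordant} if their disjoint union bounds. The cobordism classes $[X,\xi]$ form a group $\N_{d,r}$ under disjoint union, with $\N_{d,r}=0$ for $d<0$. The product
$$
[X,\xi]\cdot[X',\xi']=[X\times X',\xi\times\xi']
$$
makes $\bigoplus_{d,r}\N_{d,r}$ a commutative ring in which $2=0$. Its part of rank zero is the usual cobordism ring $\N$, whose classes we write as $[X]$. We set
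$$
\eps=[\mathrm{point},\uR]\in\N_{0,1},\qquad\text{so that}\qquad \eps\,[X,\xi]=[X,\xi\oplus\uR].
$$
Forgetting the bundle is a ring homomorphism to $\N$ which sends $\eps$ to $1$.

\subsection{The Smith homomorphism}

We call a section \emph{transverse} if it is transverse to the zero section. By the transversality theorem such sections exist, and a transverse section given over the boundary of a compact manifold extends to one over the whole manifold. If $Z$ is the zero set of a transverse section $s$ of $\xi$, we put
$$
z[X,\xi]=[Z,\xi|_Z]\in\N_{d-r,r}.
$$
Extending sections over a cobordism shows that this depends only on the class $[X,\xi]$. We have
\begin{equation}\label{eq:z}
z(ab)=z(a)z(b),\qquad z[X]=[X],\qquad z[\R P^k,\lambda]=[\R P^{k-1},\lambda]
\end{equation}
for $k\geqslant1$. Indeed, a product $s\times s'$ of transverse sections is transverse with zero set $Z\times Z'$; the section of a rank zero bundle vanishes everywhere; and a nonzero linear form is a transverse section of $\lambda^*\cong\lambda$ vanishing on a hyperplane.

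\begin{lemma}\label{lem:smith}
Let $a=[X,\xi]\in\N_{d,r}$.
\begin{enumerate}
\item[\rm(1)] If $\eps a=0$, then $a=0$.
\item[\rm(2)] If $r\geqslant1$ and $z(a)=0$, then $a=\eps b$ for some $b\in\N_{d,r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(X,\xi\oplus\uR)=\p(W,\eta)$, and extend the section $(0,1)$ over $X$ to a transverse section $s$ of $\eta$. Let $Q\to\PP(\eta)$ be the rank $r$ bundle whose fiber at a line $\ell\subset\eta_w$ is $\eta_w/\ell$. Its section $(w,\ell)\mapsto s(w)\bmod\ell$ is transverse: at a zero with $s(w)\ne0$ vary $\ell$, and at a zero with $s(w)=0$ vary $w$. Only the first case occurs over $\p W$. Hence
$$
W'=\{(w,\ell)\in\PP(\eta)\mid s(w)\in\ell\}
$$
is a compact $(d+1)$-manifold whose boundary is its part over $X$. There $\ell$ must be the summand $\uR$, so $\p(W',Q|_{W'})=(X,\xi)$.

(2) Let $Z$ be the zero set of a transverse section $s$ of $\xi$, and let $(Z,\xi|_Z)=\p(Y,\eta)$. Over a tubular neighborhood of $Z$, identify $\xi$ with the pullback of $\xi|_Z$. Then $s$ becomes a map from this neighborhood to the total space of $\xi|_Z$. It is the identity on $Z$ and, by transversality, a local diffeomorphism along $Z$. It thus identifies a closed neighborhood $U$ of $Z$ with a small disc bundle $D(\xi|_Z)$, on which $s$ is the tautological section $v\mapsto v$.

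Glue $D(\eta)$ to $X\times[0,1]$ along $D(\eta|_Z)=U\times\{1\}$ and round the corners. The pullbacks of $\eta$ and $\xi$ fit together, giving a cobordism from $(X,\xi)$ to a pair $(X',\xi')$ with
$$
X'=(X\setminus\operatorname{int}U)\cup S(\eta).
$$
The section $s$ on the first piece and the tautological section on the second form a nowhere vanishing section of $\xi'$. So $\xi'$ splits off a trivial line bundle.
\end{proof}

\subsection{Involutions}

Since projectivization can be applied to cobordisms, the formula
$$
p[F,\nu]=[\PP(\nu\oplus\uR),\lambda]
$$
gives a well-defined map $p\colon\N_{d,r}\to\N_{d+r,1}$.

\begin{lemma}[Conner--Floyd]\label{lem:inv}
Let $I$ be an involution of a closed manifold $X$ whose fixed point set $F$ has pure dimension and normal bundle $\nu$. Then $\eps[X]=p[F,\nu]$.
\end{lemma}

\begin{proof}
The involution $(x,t)\mapsto(I(x),-t)$ of $X\times[-1,1]$ has fixed point set $F\times\{0\}$. The exponential map of an invariant metric identifies a neighborhood of this set with $D(\nu\oplus\uR)$, on which the involution acts by $-1$. Remove the interior of this neighborhood and divide by the involution, which is now free. The quotient is a compact manifold with boundary $X\sqcup\PP(\nu\oplus\uR)$. The line bundle associated with the double covering is trivial over $X$ and is $\lambda$ over $\PP(\nu\oplus\uR)$.
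\end{proof}

For any closed manifold $X$, the involution $(x,y)\mapsto(y,x)$ of $X\times X$ fixes exactly the diagonal, whose normal bundle is $TX$. Therefore
\begin{equation}\label{eq:swap}
\eps[X]^2=p[X,TX].
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

We prove \eqref{eq:root} in a stronger form which is suited to induction.

\begin{theorem}\label{thm:root}
If $a\in\N_{d,r}$ and $a^2=0$, then $a=0$.
\end{theorem}

\begin{proof}
There is nothing to prove for $d<0$. Let $d\geqslant0$, and assume the theorem in all dimensions less than $d$ and for all ranks.

\smallskip
\emph{Step 1. Every class $a=[X,\xi]$ of dimension $d$ and of any rank $r$ with $a^2=0$ equals $\eps^r[X]$.}

This is clear if $r=0$. If $r\geqslant1$, then $z(a)$ has dimension less than $d$, and
$$
z(a)^2=z(a^2)=0.
$$
So $z(a)=0$ by the induction hypothesis. By Lemma~\ref{lem:smith}(2) we can write $a=\eps b$, and $\eps^2b^2=0$ gives $b^2=0$ by Lemma~\ref{lem:smith}(1). Repeating the argument with $b$, we arrive after $r$ steps at $a=\eps^rc$ with $c\in\N_{d,0}$. Forgetting the bundles shows that $c=[X]$.

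\smallskip
\emph{Step 2. If $X$ is a closed $d$-manifold with $[X]^2=0$, then $[X]=0$.}

Let $X\times X=\p W$. The restriction of $TW$ to the boundary is $(TX\times TX)\oplus\uR$, so $\eps[X,TX]^2=0$. By Lemma~\ref{lem:smith}(1) and Step~1, we get $[X,TX]=\eps^d[X]$. Now \eqref{eq:swap} reads
$$
0=\eps[X]^2=p\big(\eps^d[X]\big)=[X]\cdot[\R P^d,\lambda].
$$
Applying $z$ to this equation $d$ times and using \eqref{eq:z}, we find
$$
0=[X]\cdot[\R P^0,\lambda]=\eps[X],
$$
and hence $[X]=0$.

\smallskip
Finally, let $a=[X,\xi]\in\N_{d,r}$ have square zero. Forgetting the bundle gives $[X]^2=0$, so the two steps yield $a=\eps^r[X]=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $j\in\{0,1\}$. As $L_j$ is Lagrangian, the map $v\mapsto\omega(v,\cdot)|_{TL_j}$ identifies its normal bundle with $T^*L_j\cong TL_j$. As it is the fixed point set of an involution of $M$, Lemma~\ref{lem:inv} and \eqref{eq:swap} give
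$$
\eps[M]=p[L_j,TL_j]=\eps[L_j]^2.
$$
Thus $[L_0]^2=[M]=[L_1]^2$. Since $2=0$, the class $[L_0]+[L_1]$ has square zero, and so it vanishes by Theorem~\ref{thm:root}.
\end{proof}

\begin{remark}
As in \cite{Kim}, the symplectic form serves only to identify the normal bundle of $L_j$ with its tangent bundle. In particular, $L_0$ and $L_1$ may be real Lagrangians for different symplectic forms, or may lie in different closed symplectic manifolds which are cobordant. Neither connectedness nor orientability of the $L_j$ is assumed.
\end{remark}

\end{document}
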